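\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}

\begin{document}

\title[On the support of some Cherednik algebra representations]{On the support of some representations of the rational Cherednik algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chmutova and Etingof on the support of the quotient of the type $A$ polynomial representation by Dunkl's singular vectors. The same argument works for the groups $S_n\ltimes(\BZ/l\BZ)^n$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we simplify the proof of the main theorem of \cite{CE}, which describes the common zeros of Dunkl's singular vectors $f_1,\dots,f_n$ for the rational Cherednik algebra of $S_n$ with parameter $k=r/n$.

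The paper is arranged as follows. Section 2 fixes the notation.

Section 3 contains the theorem and its proof. The $f_i$ are defined through the expansion at infinity of $a(z)=\prod_j(z-x_j)^k$. The proof in \cite{CE}, which also appears in \cite{E}, works with the negative powers of $z$. It converts the equations $f_i=0$ into the vanishing of the first few moments of an auxiliary function, and then shows by integration by parts and induction that all the moments vanish (\cite{CE}, Lemma 3.4). Gorsky's description of the symmetric part of the ideal for coprime $r,n$ (\cite{G}, Theorem 4.3) also uses a recursion on the coefficients of negative powers. The more general results on supports in \cite{BE,W} depend on the structure theory of category $\mathcal O$.

We discard the negative powers and keep only the polynomial part $Q$ of $a$. The equations $f_i=0$ then give at once
$$
\frac{Q'(z)}{Q(z)}=\sum_i\frac{k}{z-x_i},
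$$
and the theorem follows because the residues of $Q'/Q$ are integers. No auxiliary lemma, change of basis or recursion is needed. We also verify that the $f_i$ are singular, so the proof relies on no earlier result about Cherednik algebras.

Several ingredients are known. The singular vectors and their generating series are due to Dunkl \cite{Du}. The logarithmic derivative of $a$, or of a similar product, is used in \cite{CE} and \cite{G}. The expression $f_i=Q(x_i)$ is implicit in \cite{G} and explicit in \cite{J}, Section 3.1, where the zero set for coprime $r,n$ is deduced from the classification of submodules of the polynomial representation. The displayed equation, cleared of denominators, defines a scheme studied in \cite{FGS} (see \cite{G}, Section 3). Our contribution is the direct passage from $f_i=0$ to this equation.

In Section 4, which is not needed for the main theorem, we apply the same argument to $S_n\ltimes(\BZ/l\BZ)^n$. This replaces the other use of Lemma 3.4 in \cite{CE}. It also shows that the finite dimensionality criterion given there needs a correction at finitely many integer values of $k$.

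\section{The polynomial representation}

\subsection{Definitions and notation}
Let $n\ge 2$, and let $\h=\BC^n/\Delta$, where $\Delta$ is the line spanned by $(1,\dots,1)$. The polynomial representation of the rational Cherednik algebra $H_k(n)$ of $S_n$ is $M_k=\BC[\h]$, the ring of polynomials in $x_1,\dots,x_n$ killed by $\sum_j\partial_j$. The action is generated by multiplications, permutations, and the Dunkl operators
$$
D_j=\partial_j-k\sum_{m\ne j}\frac{1}{x_j-x_m}(1-s_{jm}),
$$
where $s_{jm}$ interchanges $x_j$ and $x_m$. These operators act on all of $\BC[x_1,\dots,x_n]$, and $\sum_jD_j=\sum_j\partial_j$.

A vector is singular if all $D_j$ kill it. Since $[D_j,x_i]\in\BC[S_n]$, the ideal of $M_k$ generated by an $S_n$-stable space of singular vectors is stable under the $D_j$. It is therefore the submodule generated by that space.

\subsection{Series at infinity}
We use formal Laurent series in $z^{-1}$, expanding $(1-x/z)^k$ by the binomial formula and $1/(z-x)$ as $\sum_{m\ge0}x^mz^{-m-1}$. The coefficient of $z^{-1}$ in a series $b$ is denoted by $[z^{-1}]\,b$. Up to a sign, which plays no role, it is the residue of $b\,dz$ at infinity. The \emph{polynomial part} of $b$ is obtained by deleting all negative powers of $z$. Taking the polynomial part commutes with $d/dz$ and with $z\,d/dz$.

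\section{The support theorem in type $A$}

\subsection{The results}
Fix an integer $r>0$ with $n\nmid r$, and put $k=r/n$. Define
$$
a(z)=\prod_{j=1}^n(z-x_j)^k:=z^r\prod_{j=1}^n(1-x_j/z)^k,
\qquad
f_i=[z^{-1}]\,\frac{a(z)}{z-x_i}.
$$
Each $f_i$ is a homogeneous polynomial of degree $r$ in $x_1,\dots,x_n$. Since $r=nk$, the product rule gives
\begin{equation}\label{der}
a'(z)=k\sum_{i=1}^n\frac{a(z)}{z-x_i}.
\end{equation}

\begin{proposition}[\cite{Du}]\label{sing}
The $f_i$ are singular vectors of $M_k$. They are permuted by $S_n$, and $\sum_if_i=0$.
\end{proposition}

\begin{proof}
The series $b_i=a(z)/(z-x_i)$ are permuted by $S_n$, hence so are the $f_i$. A derivative has no $z^{-1}$ term, so \eqref{der} gives $\sum_if_i=0$. For $j\ne i$ we have
$$
D_jb_i=\partial_jb_i-k\,\frac{b_i-b_j}{x_j-x_i}
=-\frac{k\,a(z)}{(z-x_i)(z-x_j)}+\frac{k\,a(z)}{(z-x_i)(z-x_j)}=0.
$$
Thus $D_jf_i=0$ for $j\ne i$, and $D_if_i=-\sum_{j\ne i}D_if_j=0$. Finally, $\sum_j\partial_jf_i=\sum_jD_jf_i=0$, so $f_i\in M_k$.
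\end{proof}

Denote by $I_k$ the submodule generated by the $f_i$, and set $V_k=M_k/I_k$.

\begin{theorem}[\cite{CE}, Theorem 3.2]\label{main}
Let $d=\gcd(r,n)$. As a subset of $\h$, the support of the $\BC[\h]$-module $V_k$ is the union of the images under $S_n$ of the subspace
$$
x_1=\dots=x_{n/d},\quad x_{n/d+1}=\dots=x_{2n/d},\quad\dots,\quad x_{(d-1)n/d+1}=\dots=x_n.
$$
Consequently, $V_k$ has Gelfand--Kirillov dimension $d-1$.
\end{theorem}

\begin{corollary}[\cite{BEG}]
If $d=1$, then $\dim V_k=r^{n-1}$.
\end{corollary}

\begin{proof}
The ideal $I_k$ is generated by the $n-1$ forms $f_1,\dots,f_{n-1}$ of degree $r$. By the theorem their only common zero in the $(n-1)$-dimensional space $\h$ is $0$. So they form a regular sequence, and the quotient has dimension $r^{n-1}$.
\end{proof}

{\bf Remark.} For $d=1$, the irreducibility of $V_k$, its resolution and its character are deduced from finite dimensionality in \cite{CE}, Theorem 2.3. That deduction is independent of how Theorem \ref{main} is proved.

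\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{sing} and Subsection 2.1, $I_k$ is the ideal $(f_1,\dots,f_n)$, so we must find the common zeros of the $f_i$.

Fix $x\in\BC^n$, and let $Q(z)$ be the polynomial part of $a(z)$. It is monic of degree $r$. Since $a(z)=Q(z)+O(z^{-1})$, we have
\begin{equation}\label{div}
\frac{a(z)}{z-x_i}=\frac{Q(z)-Q(x_i)}{z-x_i}+\frac{Q(x_i)}{z}+O(z^{-2}),
\end{equation}
where the first term on the right is a polynomial. Hence $f_i(x)=Q(x_i)$, and the polynomial part of \eqref{der} is
\begin{equation}\label{key}
Q'(z)=k\sum_{i=1}^n\frac{Q(z)-f_i(x)}{z-x_i}.
\end{equation}

Let $m_y$ be the number of coordinates of $x$ equal to $y\in\BC$. If all $f_i(x)$ vanish, then \eqref{key} reads $Q'/Q=\sum_i k/(z-x_i)$. Comparing residues at $y$, we see that $km_y$ is the order of vanishing of $Q$ at $y$, and so is an integer.

Conversely, if all $km_y$ are integers, then $a(z)=\prod_y(z-y)^{km_y}$ is a polynomial vanishing at every $x_i$, because $k>0$. So $Q=a$ and $f_i(x)=Q(x_i)=0$.

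Now $km_y=rm_y/n$ is an integer exactly when $n/d$ divides $m_y$. Thus $x$ lies in the support if and only if its coordinates can be split into $d$ groups, each consisting of $n/d$ equal numbers. This is the stated union of subspaces. Each of them has dimension $d-1$ in $\h$, and the Gelfand--Kirillov dimension of $V_k=\BC[\h]/I_k$ is the dimension of its support. \qed

\section{The support for the group $S_n\ltimes(\BZ/l\BZ)^n$}

\subsection{The singular vectors}
Now let $n\ge1$, $l\ge2$, $k\in\BC$, and $r=(p-1)l+q$ with integers $p\ge1$ and $1\le q<l$. Put $s=\lfloor (p-1)/n\rfloor$ and $u_i=x_i^l$. In this section
$$
a(z)=z^{p-1}\prod_{j=1}^n(1-u_j/z)^k,
$$
and $Q$ is again the polynomial part of $a$. Its coefficients are polynomials in $k$ and the $u_j$. Using \eqref{div} with $u_i$ in place of $x_i$, set
$$
f_i=\frac{x_i^q}{(k-1)\cdots(k-s)}\,[z^{-1}]\,\frac{a(z)}{z-u_i}
=\frac{x_i^q\,Q(u_i)}{(k-1)\cdots(k-s)}.
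$$
For $k\in\{1,\dots,s\}$ the series $a=z^{p-1-nk}\prod_j(z-u_j)^k$ is a polynomial, so $Q=a$ and $Q(u_i)=0$. Hence $f_i$ is a polynomial in $k$. At these values of $k$ it equals a nonzero constant times $x_i^q\dot Q(u_i)$, where $\dot Q=\partial Q/\partial k$.

Replacing $z$ by $z^l$ shows that the $f_i$ are, up to sign, the polynomials of \cite{CE}, Proposition 4.1, which go back to \cite{DO}. For parameters $c$ on a suitable hyperplane they are singular for the Cherednik algebra of $S_n\ltimes(\BZ/l\BZ)^n$, and
$$
\widetilde Y=\BC[x_1,\dots,x_n]/(f_1,\dots,f_n)
$$
is the module called $\widetilde Y_c$ in \cite{CE}. We use only its description as a ring.

\subsection{Finite dimensionality of $\widetilde Y$}
Let $\Sigma_r$ be the set of fractions $e/m$ with integers $1\le e\le p-1$ and $1\le m\le n$.

\begin{theorem}\label{cyc}
The ring $\widetilde Y$ is infinite dimensional if and only if $k\in\Sigma_r\setminus\{1,\dots,s\}$.
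\end{theorem}

\begin{proof}
The $f_i$ are homogeneous, so we must decide when they have a common zero $x\ne0$. Taking polynomial parts in $za'=(p-1)a+k\sum_iu_ia/(z-u_i)$ gives
\begin{equation}\label{key2}
zQ'(z)=(p-1)Q(z)+k\sum_iu_i\,\frac{Q(z)-Q(u_i)}{z-u_i}.
\end{equation}

Suppose $k\notin\{1,\dots,s\}$. Then $x$ is a common zero if and only if $u_iQ(u_i)=0$ for all $i$. In that case \eqref{key2} says $Q'/Q=a'/a$, so $Q=a$, as both have leading coefficient $1$. Thus $x$ is a common zero if and only if $a$ is a polynomial vanishing at every nonzero $u_i$. If $m_1,m_2,\dots$ are the multiplicities of the nonzero values among the $u_i$, this means that the $km_j$ are positive integers with sum at most $p-1$. For $x\ne0$ this forces $k\in\Sigma_r$. Conversely, for $k=e/m\in\Sigma_r$ it holds at the point with $m$ coordinates equal to $1$ and the rest equal to $0$.

Suppose $k\in\{1,\dots,s\}$, and let $x$ be a common zero. Then $Q=a$, $Q(u_i)=0$ and $u_i\dot Q(u_i)=0$. Differentiating \eqref{key2} with respect to $k$, we get
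$$
z\dot Q'=\frac{za'}{a}\,\dot Q+a\sum_i\frac{u_i}{z-u_i},
\qquad\text{that is,}\qquad
\Bigl(\frac{\dot Q}{a}\Bigr)'=\sum_i\Bigl(\frac1{z-u_i}-\frac1z\Bigr).
$$
All residues of the derivative of a rational function vanish. So every $u_i$ is $0$, and $x=0$.
\end{proof}

{\bf Remark.} In the arXiv version of \cite{CE}, Theorem 4.3(i) is stated without removing $1,\dots,s$ from $\Sigma_r$. The proof there drops the factor $(k-1)\cdots(k-s)$, and so applies to all other $k$. The exception is already visible for $n=1$, where $f_1$ is a nonzero multiple of $x_1^r$ for every $k$.

\end{document}
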